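\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\slm}{\mathfrak{sl}_m}
\newcommand{\glm}{\mathfrak{gl}_m}
\newcommand{\Foam}[1]{#1\mathbf{Foam}}
\newcommand{\grRep}{\mathbf{grRep}}
\newcommand{\hTr}{\operatorname{hTr}}
\newcommand{\vTr}{\operatorname{vTr}}
\newcommand{\grvTr}{\widetilde{\vTr}}
\newcommand{\Kom}{\operatorname{Kom}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\END}{\operatorname{END}}
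\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\saKh}{\mathsf{saKh}}
\newcommand{\saKhR}{\mathsf{saKhR}}
\newcommand{\KhR}{\mathsf{KhR}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Annular homology by stability in the rank]
{Sutured annular Khovanov-Rozansky homology by stability in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Queffelec and Rose that links in the thickened annulus have an
$\sln$ homology theory which carries an action of $\sln$ and admits a spectral sequence to
Khovanov-Rozansky homology. The proof does not compute the trace of a categorified quantum group.
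It uses instead that one annular foam acts on the planar $\mathfrak{sl}_N$ state spaces for all large
$N$ at once. An elementary lemma shows that such an action is built from dots and permutations, and
the $\sln$ symmetry, the current algebra action, and the filtration are all read off from this.
\end{abstract}

\maketitle

\section{Introduction}

Asaeda, Przytycki, and Sikora \cite{APS} extended Khovanov homology to links in thickened surfaces.
For the annulus $\mathcal{A}$, their invariant $\saKh$ is the first page of a spectral sequence
converging to Khovanov homology \cite{Rob}, and Grigsby, Licata, and Wehrli found that $\sltwo$ acts
on it \cite{GLW}. Queffelec and Rose \cite{QR18} proved the analogous theorem for the $\sln$ homology
of Khovanov and Rozansky \cite{KhR}. They attach to each colored, framed link
$\cL \subset \mathcal{A}\times[0,1]$ a bigraded $\sln$-module $\saKhR(\cL)$ which categorifies the
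skein class of $\cL$. They also show that the Khovanov-Rozansky complex of $\cL$ is homotopy
equivalent to a filtered complex whose differential comes from a current algebra, and whose
associated graded complex computes $\saKhR(\cL)$ \cite[Theorem 6.2]{QR18}.

Their proof has three parts. A rewriting algorithm replaces annular webs by complexes of concentric
circles. The foams between such circles are then controlled by the theorem that the trace of
categorified quantum $\slm$ is the current algebra \cite{BHLZ,BHLW}. Finally, the algorithm is run a
second time on planar state spaces, and the two outcomes are compared. Queffelec, Rose, and Sartori
\cite{QRS} streamlined the algorithm, and they too pass through the current algebra. Building on this,
Gorsky and Wedrich \cite{GW} described the Karoubi completion of the annular foam category by the
algebras $\C[x_1,\dots,x_k]\rtimes S_k$, which Elias and Lauda had found in the trace of the Hecke
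category \cite{EL}. Akhmechet \cite{Akh} gave a different, equivariant annular theory by foam
evaluation; it has a weight grading, but no $\sln$ action is constructed on it.

Here we prove the theorem of Queffelec and Rose, for all $n$ and all fundamental colors, using only the
planar facts listed in Section \ref{background}. No trace is computed, and the comparison step
disappears. The construction is summarized by the diagram
\[
\xymatrix{
\Kom(\hTr(\Foam{n})) \ar[d]_-{\sP_n} & \Kom(\grvTr(\Foam{n})) \ar[l]_-{\simeq} \ar[d]^-{\SH} \\
\Kom(\mathbf{grVect}) & \Kom(\grRep(\sln))
}
\]
whose top row consists of complexes of annular webs and of concentric circles. The functor $\sP_n$
fills in the hole of the annulus and takes the ordinary state space. We \emph{define} $\SH$ to be the
degree-zero part of $\sP_n$, so the filtration comes with the definition. What needs proof is that
$\SH$ is a functor and that its values commute with $\sln$.

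For this, note that $\sP_N$ sends $k$ circles labeled $1$ to
$\C[x_1,\dots,x_k]/(x_1^N,\dots,x_k^N)$. A foam from these circles to themselves makes sense for every
large $N$. It therefore gives one operator on $\C[x_1,\dots,x_k]$ which preserves all the ideals
$(x_1^N,\dots,x_k^N)$, and this operator is linear over symmetric polynomials. Lemma \ref{lem:stable}
says that any such operator lies in $\C[x_1,\dots,x_k]\rtimes S_k$. This algebra vanishes in negative
degrees, and its degree-zero part consists of linear combinations of permutations of tensor factors.

Lemma \ref{lem:stable} and its use here appear to be new. The idea of considering foams for all $N$
simultaneously is due to Robert and Wagner, who use it to define $\infty$-equivalence \cite{RW}; see
also \cite{KRW}. The reduction to circles (Lemma \ref{lem:eval}) uses the same moves as
\cite{QR18,QRS}, and ladders are also sorted by the direction of their rungs in \cite[Appendix]{Wed}.
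Only the short termination argument given for it is ours.

Section \ref{traces} introduces annular foams and the functors $\sP_N$, and Section \ref{sH} proves
the lemma and constructs $\SH$. In Section \ref{saKhR} we obtain the link invariant with its $\sln$
action (Theorem \ref{thm:invariant}) and compute its Euler characteristic. Section \ref{KhR} contains
the filtered complex (Theorem \ref{thm:main}), the spectral sequence, and the comparison with $\saKh$.

\section{Background}\label{background}

\subsection{Foams}

We work over $\C$ and fix $n\geq 2$. Let $\Foam{n}$ be the foam 2-category of \cite{QR16}. Its objects
are sequences $\bb=(b_1,\dots,b_l)$ of labels in $\{1,\dots,n\}$. Zeros may be inserted freely, and a
sequence with an entry outside $\{0,\dots,n\}$ is the zero object. The 1-morphisms are sums of
$q$-shifted directed webs, which are composites of merges and splits and so preserve $k=\sum b_i$.
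The 2-morphisms are matrices of linear combinations of foams, modulo isotopy and local relations. A
facet labeled $r$ may be decorated by a symmetric polynomial in $r$ variables of degree $2$, and the
variable on a $1$-labeled facet is called a dot. A 2-morphism $q^dW\to q^{d'}W'$ has degree $d'-d$,
and $\HOM$ and $\END$ denote foams of all degrees. The quotient in which $n$ dots on a $1$-labeled
facet vanish is written $\Foam{n}^\bullet$.

Put $R=\C[x_1,\dots,x_k]$ and $S_\bb=S_{b_1}\times\dots\times S_{b_l}\subset S_k$, so that $R^{S_\bb}$
is the ring of decorations of the identity web $\one_\bb$. The following facts hold for every $n$.

\begin{enumerate}
\item[(F1)] The generating foams, their degrees, and their relations do not depend on $n$, except that
a label greater than $n$ gives zero \cite[Section 3]{QR16}. Hence $\Foam{n}^\bullet$ is a quotient of
$\Foam{N}^\bullet$ whenever $N\geq n$.

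\item[(F2)] In $\Foam{n}^\bullet$, decorations give an isomorphism
$\END(\one_\bb)\cong\bigotimes_i H^*(Gr_{b_i}(\C^n))$ \cite[Remark 4.1]{QR16}. Here
$H^*(Gr_r(\C^n))$ is the ring of symmetric polynomials in $r$ variables, modulo the Schur polynomials
$s_\lambda$ with $\lambda_1>n-r$.

\item[(F3)] A polynomial symmetric in $r+s$ variables migrates from an $(r+s)$-labeled facet to the two
facets into which it splits. Let\footnote{With the opposite orientation convention, replace every
difference $x_i-x_j$ by $x_j-x_i$, both here and in the Vandermonde determinants below.}
$Q=\prod_{i\leq r<j\leq r+s}(x_i-x_j)$. A blister on an $(r+s)$-labeled facet, whose two halves have
labels $r,s$ and carry $p\in\C[x_1,\dots,x_{r+s}]^{S_r\times S_s}$, equals the decoration
\[
\sum_{w\in S_{r+s}/(S_r\times S_s)} w(p/Q).
\]
Zipping two parallel facets labeled $r,s$ and then unzipping them equals the decoration $Q$. The two
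halves of the first composite (digon cup and cap) have degree $-rs$, and the zip and unzip have degree
$rs$. These relations are among those of \cite[Section 3]{QR16}; see also \cite[Section 2.3]{KRW} and
\cite[Appendix A]{HRW}.
\end{enumerate}

\subsection{Ladders and tangles}

Fix $m\geq k$ parallel uprights, with labels $\bb\in\Z^m$. The rung $\cE_i^{(r)}$ transfers $r$ units
of label from upright $i+1$ to upright $i$, and $\cF_i^{(r)}$ transfers them back. We call $r$ the
thickness of the rung. A rung carrying a whole edge to an empty upright is an identity web, so edges
can be moved next to each other, or next to an empty upright, at will. Thus every web is a
\emph{ladder}, that is, a word in rungs, and we may assume that the empty uprights come last in its
source and target.

\begin{enumerate}
\item[(F4)] If $i\neq j$, then $\cE_i^{(r)}\cF_j^{(s)}\one_\bb\cong\cF_j^{(s)}\cE_i^{(r)}\one_\bb$. If
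$i=j$, then one of these two ladders is isomorphic to the direct sum of the other and of shifts of
two-rung ladders with thicknesses $r-h$ and $s-h$, where $h\geq1$
\cite[Section 5]{KLMS}, \cite[Section 3]{QR16}.

\item[(F5)] A framed, oriented tangle $\tau$, colored by fundamental representations of $\sln$, has a
bounded complex $\llbracket\tau\rrbracket_n$ in $\Foam{n}$. Caps and cups are modeled using auxiliary
$n$-labeled edges, which are routed to one side. Once there are enough of these, the complex is an
isotopy invariant up to homotopy equivalence, it is compatible with composition of tangles, and one
more auxiliary edge changes it by disjoint union with $\one_{(n)}$
\cite[Section 4]{QR16}, \cite{RoW}.
\end{enumerate}

A tangle is \emph{balanced} if the colors and orientations at its two ends agree. In that case the
webs in $\llbracket\tau\rrbracket_n$ go from some sequence $\ba$ to itself. As in \cite{QR18}, the
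\emph{Khovanov-Rozansky complex} of the closure $\cL_\tau\subset S^3$ is, up to an overall shift,
$\HOM_{\Foam{n}^\bullet}(\one_\ba,\llbracket\tau\rrbracket_n)$. Its homology is $\KhR(\cL_\tau)$.

\section{Trace decategorification}\label{traces}

\subsection{Horizontal and vertical traces}

The horizontal trace $\hTr(\Foam{n})$ is the category of annular webs and foams. Its objects are sums
of shifts of the annular closures $\widehat{W}$ of webs $W\colon\ba\to\ba$. Cutting an annular foam
$\widehat{W}\to\widehat{W}'$ along a radial wall presents it as a web $G\colon\ba\to\ba'$ together with
a foam $\alpha\colon GW\to W'G$. Two presentations are identified when a piece of foam is moved through
the wall \cite{BHLZ}. Sliding a web around the annulus gives an isomorphism
\begin{equation}\label{eq:rotate}
\widehat{XY}\cong\widehat{YX}
\end{equation}
which is natural in $X$ and $Y$.

The closure of $\one_\bb$ is a family of concentric circles, which we again denote by $\one_\bb$. The
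graded vertical trace $\grvTr(\Foam{n})$ is the full subcategory of sums of shifts of these. A foam
$\one_\bb\to\one_\bc$ is thus presented by a web $G\colon\bb\to\bc$ and an endomorphism $\alpha$ of
$G$. When $\alpha$ is the identity, we call it the \emph{rotation} of $G$.

\subsection{Planar state spaces}

For $N \geq 2$ and $W\colon\ba\to\ba$, set
\[
\sP_N(\widehat{W})=\HOM_{\Foam{N}^\bullet}(\one_\ba,q^{\langle\ba\rangle}W),
\qquad \langle\ba\rangle=\sum_i a_i(N-a_i),
\]
where a shift $q^d$ in the target lowers degrees by $d$. Let $G^*$ be the mirror image of $G$. The
annular foam $(G,\alpha)$ sends $\varphi\colon\one_\ba\to W$ to the composite
\begin{equation}\label{eq:wrap}
\one_{\ba'}\longrightarrow GG^*\xrightarrow{\;\varphi\;}GWG^*\xrightarrow{\;\alpha\;}W'GG^*
\longrightarrow W',
\end{equation}
whose outer arrows are the foams obtained by bending $G\times[0,1]$. Moving a piece of foam through
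the wall changes \eqref{eq:wrap} by an isotopy, so $\sP_N$ is a functor on $\hTr(\Foam{N})$. It
preserves degrees. Indeed, a merge of labels $r,s$ in $G$ contributes $-2rs$ both to the total degree
of the outer arrows and to $\langle\ba'\rangle-\langle\ba\rangle$, and a split contributes $2rs$ to
both.

Let $V=\C[x]/(x^N)$, with $x^j$ in degree $2j-N+1$, and let $I_N=(x_1^N,\dots,x_k^N)$. Then
$V^{\otimes k}=R/I_N$. We regard
$\wedge^\bb V=\wedge^{b_1}V\otimes\dots\otimes\wedge^{b_l}V$ as the subspace of $V^{\otimes k}$ on
which $S_\bb$ acts by the sign. Let $\Delta_\bb=\prod(x_i-x_j)$, the product being over all $i<j$ in
the same block of $\bb$.

\begin{lem}\label{lem:circles}
The map $p\mapsto p\Delta_\bb$ is a graded isomorphism $\sP_N(\one_\bb)\cong\wedge^\bb V$. The
rotation of a split acts by inclusion. The rotation of a merge of labels $r,s$ acts by the wedge
product $\sum_w\sgn(w)w$, summed over $S_{r+s}/(S_r\times S_s)$.
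\end{lem}

\begin{proof}
In $r$ variables, $s_\lambda\Delta_{(r)}$ is the antisymmetrization of
$x_1^{\lambda_1+r-1}\cdots x_r^{\lambda_r}$. These elements form a basis of $\wedge^rV$ as $\lambda$
ranges over partitions with $\lambda_1\leq N-r$, and the others lie in $I_N$. So (F2) gives the
isomorphism, which is graded because $\deg\Delta_\bb=k(N-1)-\langle\bb\rangle$. By (F3), the composite
\eqref{eq:wrap} is $p\mapsto pQ$ for a split and $p\mapsto\sum_w w(p/Q)$ for a merge. Now use
$\Delta_{(r+s)}=Q\Delta_{(r,s)}$ and the antisymmetry of $\Delta_{(r+s)}$.
\end{proof}

\section{Skew Howe duality}\label{sH}

\subsection{Stable operators}

\begin{lem}\label{lem:stable}
Let $T\colon R\to R$ be a homogeneous $R^{S_k}$-linear map such that $T(I_N)\subset I_N$ for all large
$N$. Then $T=\sum_{w\in S_k}c_w\,w$, where the $c_w$ are homogeneous polynomials of degree $\deg T$.
\end{lem}

\begin{proof}
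Let $K$ be the fraction field of $R$. Since $K=K^{S_k}\otimes_{R^{S_k}}R$, the map $T$ extends to a
$K^{S_k}$-linear endomorphism of $K$. By Galois theory, $T=\sum c_w\,w$ for unique $c_w\in K$, where
$w(x_j)=x_{w(j)}$. It suffices to show that $c_w\in R$, since homogeneity then follows from uniqueness.

We first show that each partial sum $T_{ij}=\sum_{w(j)=i}c_w\,w$ preserves $R$. For homogeneous
$g\in R$ and large $N$, the hypothesis gives
\[
\sum_i x_i^N\,T_{ij}(g)=T(x_j^Ng)=\sum_i x_i^N h_i
\]
with $h_i\in R$ homogeneous of degree $\deg g+\deg T$. Let $D$ be a common denominator of the $c_w$.
The polynomials $u_i=D\,(T_{ij}(g)-h_i)$ satisfy $\sum_i x_i^Nu_i=0$, and their degrees are bounded
independently of $N$. Once $N$ exceeds this bound, no two of the terms $x_i^Nu_i$ share a monomial.
Hence $u_i=0$, and $T_{ij}(g)=h_i\in R$.

Now fix $w$ and $i$, and let $j=w^{-1}(i)$. For every $P\in R[y_1,\dots,y_k]$ we have
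\[
\sum_{v(j)=i}c_v\,P(x_{v(1)},\dots,x_{v(k)})\in R,
\]
because for a monomial in the $y$'s this sum is a value of $T_{ij}$. Take
\[
P=\prod_{l\neq j}\;\prod_{r\notin\{i,\,w(l)\}}(y_l-x_r).
\]
If $v(j)=i$ and $v\neq w$, then $v(l)\notin\{i,w(l)\}$ for some $l\neq j$, so the term for $v$
vanishes. The term for $w$ is $c_w$ times a nonzero polynomial not involving $x_i$. Therefore the
reduced denominator of $c_w$ does not involve $x_i$. This holds for every $i$, so that denominator is
a constant.
\end{proof}

From now on $V=\C[x]/(x^n)$. Write $\sigma_\bb\colon\one_\bb\to\one_{(1^k)}$ for the rotation of a web
that splits every edge completely, and $\mu_\bb$ for the rotation of its mirror image. By Lemma
\ref{lem:circles}, $\sP_n(\sigma_\bb)$ is the inclusion $\wedge^\bb V\subset V^{\otimes k}$ and
$\sP_n(\mu_\bb)=\sum_{w\in S_\bb}\sgn(w)w$.

\begin{prop}\label{prop:key}
Let $f\colon\one_\bb\to\one_\bc$ be an annular foam of degree $\delta$. Then
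$\sP_n(f)\colon\wedge^\bb V\to\wedge^\bc V$ is the restriction of an operator $\sum_w c_w\,w$ on
$V^{\otimes k}$, where the $c_w\in R$ are homogeneous of degree $\delta$. In particular, $\sP_n(f)$ is
zero if $\delta<0$, and is a linear combination of permutations of tensor factors if $\delta=0$.
\end{prop}

\begin{proof}
The restriction of $\sP_n(\sigma_\bc f\mu_\bb)$ to $\wedge^\bb V$ is $|S_\bb|\,\sP_n(f)$, so we may
assume $\bb=\bc=(1^k)$. By linearity, we may also assume that $f$ is presented by one web $G$ and one
decorated foam $\alpha$.

The same pair $(G,\alpha)$ makes sense in $\Foam{N}^\bullet$ for every $N\geq n$, and \eqref{eq:wrap}
defines an operator $T_N$ of degree $\delta$ on $R/I_N$. By (F1), these operators commute with the
projections $R/I_{N+1}\to R/I_N$. In any fixed degree, $R/I_N=R$ for large $N$. So the $T_N$ are all
induced by one operator $T$ of degree $\delta$ on $R$, and $T(I_N)\subset I_N$ for all $N\geq n$. By
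(F3), a polynomial symmetric in all $k$ variables migrates through each vertex of $G$. Hence each
$T_N$, and therefore $T$, is $R^{S_k}$-linear. Apply Lemma \ref{lem:stable}.
\end{proof}

For example, when $k=2$ the Demazure operator $(x_1-x_2)^{-1}(1-s)$, with $s=(1\,2)$, does not
preserve $I_N$, so no annular foam acts by it. The rotation of a merge followed by a split acts by
$1-s$.

\subsection{The current algebra and the functor $\SH$}

The Lie algebra $\glm[t]$ acts on
\[
\wedge^k(V\otimes\C^m)=\bigoplus_{b_1+\dots+b_m=k}\wedge^\bb V,
\]
with $t$ acting on $V$ as $x$. A rung is a split followed by a merge. So, by Lemma \ref{lem:circles},
the rotations of $\cE_i^{(1)}$ and $\cF_i^{(1)}$ with $r$ dots on the rung act as
\begin{equation}\label{eq:current}
E_{i,r}=e_{i,i+1}\otimes t^r\qquad\text{and}\qquad F_{i,r}=e_{i+1,i}\otimes t^r,
\end{equation}
where the $e_{ij}$ are matrix units. In other words, wrapping dotted rungs around elements of the
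centers $\END(\one_\bb)$ as in \eqref{eq:wrap} is an action of the idempotented current algebra
$\dot{\mathbf U}(\slm[t])$. The operators $E_{i,0}$ and $F_{i,0}$ are those of skew Howe duality
\cite{CKM}.

\begin{cor}\label{cor:current}
If $m>k$, then for every annular foam $f\colon\one_\bb\to\one_\bc$, the map $\sP_n(f)$ is the action of
an element of $\dot{\mathbf U}(\slm[t])$.
\end{cor}

\begin{proof}
The rotation of a rung of thickness $r$ acts as $E_{i,0}^r/r!$ or $F_{i,0}^r/r!$. Every web is a
ladder, so the rotation of any web acts by an element of the current algebra. This covers
$\sigma_\bb$ and $\mu_\bc$. It also covers the adjacent transpositions on $V^{\otimes k}$, since each
is the identity minus the rotation of a merge followed by a split. Multiplication by $x_j$ on
$V^{\otimes k}$ is obtained by moving strands $j,\dots,k$ one upright along and then back, with one dot
on a rung carrying strand $j$. Finally, Proposition \ref{prop:key} gives
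$\sP_n(f)=|S_\bc|^{-1}\,\sP_n(\mu_\bc)\big(\sum_w c_w\,w\big)\sP_n(\sigma_\bb)$.
\end{proof}

Let $\grRep(\sln)$ be the category of finite-dimensional $\sln$-modules with a formal $q$-grading.
Identify $V$ with $\C^n$ by its monomial basis, so that $\sln$ acts on each $\wedge^\bb V$.

\begin{cor}\label{cor:SH}
There is an additive functor $\SH\colon\grvTr(\Foam{n})\to\grRep(\sln)$ with
$\SH(q^d\one_\bb)=q^d\wedge^\bb V$, given on $f\colon q^d\one_\bb\to q^{d'}\one_\bc$ by
\[
\SH(f)=\begin{cases}\sP_n(f)&\text{if } d=d',\\ 0&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:key}, $\sP_n(f)=0$ when $d'<d$. So the images of morphisms under $\sP_n$ are
triangular with respect to $d$, and taking diagonal blocks respects composition. By the same
proposition, the diagonal blocks are linear combinations of permutations of tensor factors, and these
commute with $\sln$.
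\end{proof}

\begin{rem}
The functor called $\SH$ in \cite{QR18} is specified by its values on the generators of the current
algebra: rotated undotted rungs go to the skew Howe operators, and generators of positive degree go to
zero. By \eqref{eq:current}, our functor takes the same values. The invariant below is therefore that
of \cite{QR18}.
\end{rem}

\section{Sutured annular Khovanov-Rozansky homology}\label{saKhR}

Write $\Kom$ for the bounded homotopy category. If $\cL$ is the annular closure of a balanced tangle
$\tau$, closing up $\llbracket\tau\rrbracket_n$ gives a complex $C_n(\cL)$ in $\hTr(\Foam{n})$. To
apply $\SH$ to it, we need the following.

\begin{prop}\label{prop:equiv}
The inclusion induces an equivalence $\Kom(\grvTr(\Foam{n}))\simeq\Kom(\hTr(\Foam{n}))$.
\end{prop}

We state the underlying induction in a form that will also give the Euler characteristic.

\begin{lem}[Annular evaluation]\label{lem:eval}
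Let $\cG$ be a class of formal sums of shifted annular webs. Suppose that $\cG$ contains $0$ and all
$\one_\bb$, is closed under shifts and sums, and satisfies:
\begin{enumerate}
\item[(a)] $\widehat{XY}\in\cG$ if and only if $\widehat{YX}\in\cG$;
\item[(b)] if $\widehat{X}\cong\widehat{Y}\oplus\widehat{Z}$ results from applying (F4) inside a
ladder, and $\widehat{Z}\in\cG$, then $\widehat{X}\in\cG$ if and only if $\widehat{Y}\in\cG$.
\end{enumerate}
Then $\cG$ contains every annular web.
\end{lem}

\begin{proof}
Consider a ladder $X\colon\bb\to\bb$, and induct on the total thickness of its rungs. If there are no
rungs, then $X=\one_\bb$. Otherwise, let $\mathbf{E}$ and $\mathbf{F}$ be the subwords of $X$ formed by
its $\cE$-rungs and its $\cF$-rungs. Then $\mathbf{E}$ adds some $\beta\in\Z^m$ to the labels, and
$\mathbf{F}$ subtracts $\beta$. The vector $\beta$ is a nonempty sum of positive roots, so it has a
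negative entry.

Write $X\sim Y$ if $\widehat{X}$ and $\widehat{Y}$ both lie in $\cG$ or both do not. By (b) and
induction, exchanging an $\cE$-rung with an adjacent $\cF$-rung does not change the $\sim$-class of a
ladder of the given total thickness. Alternating such exchanges with (a), we get
\[
X\sim\mathbf{F}\mathbf{E}\one_\bb\sim\mathbf{E}\mathbf{F}\one_{\bb+\beta}
\sim\mathbf{F}\mathbf{E}\one_{\bb+\beta}\sim\dots\sim\mathbf{F}\mathbf{E}\one_{\bb+j\beta}.
\]
For large $j$, the sequence $\bb+j\beta$ has a negative entry, so the last ladder is $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
The functor is exact and fully faithful, so its essential image is a triangulated subcategory. The
sums of webs lying in this image satisfy the hypotheses of Lemma \ref{lem:eval}: (a) holds by
\eqref{eq:rotate}, and (b) holds because a direct sum gives a distinguished triangle. Hence the image
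contains every annular web. It then contains every bounded complex, which is an iterated cone of its
terms.
\end{proof}

\begin{defn}
Choose a complex $\widetilde{C}_n(\cL)$ in $\grvTr(\Foam{n})$ homotopy equivalent to $C_n(\cL)$. The
\emph{sutured annular Khovanov-Rozansky homology} $\saKhR(\cL)$ is the homology of
$\SH(\widetilde{C}_n(\cL))$.
\end{defn}

\begin{thm}\label{thm:invariant}
The homology $\saKhR(\cL)$ is a bigraded $\sln$-module, and its isomorphism class is an invariant of
the colored, framed, annular link $\cL$.
\end{thm}

\begin{proof}
The action exists by Corollary \ref{cor:SH}. By Proposition \ref{prop:equiv}, the homotopy type of
$C_n(\cL)$ determines that of $\widetilde{C}_n(\cL)$. Balanced tangles with isotopic annular closures
are related by isotopies and by moves $\tau\tau'\leftrightarrow\tau'\tau$. By (F5) and
\eqref{eq:rotate}, the homotopy type of $C_n(\cL)$ is therefore well defined up to adding $n$-labeled
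circles on one side. Such a circle takes no part in \eqref{eq:wrap}, so adding it tensors
$\SH(\widetilde{C}_n(\cL))$ with the trivial representation $\wedge^nV$.
\end{proof}

\subsection{Decategorification}

Let $\mathcal{R}_n$ be the representation ring of $\sln$. By \cite{CKM}, a web $W\colon\ba\to\ba$ gives
an endomorphism of the $U_q(\sln)$-module $\wedge_q^\ba\C^n$, and these endomorphisms satisfy the
decategorified relations (F4). Let $V_\lambda$ run over the irreducible modules, and put
\[
\chi(\widehat{W})=\sum_\lambda
\operatorname{tr}\big(W\,\big|\,\operatorname{Hom}(V_\lambda,\wedge_q^\ba\C^n)\big)\,[V_\lambda]
\;\in\;\C(q)\otimes\mathcal{R}_n .
\]
This is the usual map from the $\sln$ skein module of the annulus to the representation ring. The
skein class of $\cL$, viewed there, is $[\cL]_n=\sum_i(-1)^i\chi(C_n(\cL)^i)$.

\begin{prop}
The graded Euler characteristic of $\saKhR(\cL)$ in $\Z[q,q^{-1}]\otimes\mathcal{R}_n$ equals
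$[\cL]_n$.
\end{prop}

\begin{proof}
For $C\in\Kom(\hTr(\Foam{n}))$, let $e(C)$ be the Euler characteristic of $\SH(\widetilde{C})$, where
$\widetilde{C}$ is a homotopy equivalent complex of circles. Since $e$ is additive on distinguished
triangles, it suffices to show that $e=\chi$ on webs. Both functions send $q^d\one_\bb$ to
$q^d[\wedge^\bb\C^n]$, take equal values on $\widehat{XY}$ and $\widehat{YX}$, and respect (F4). So
Lemma \ref{lem:eval} applies to the class on which they agree.
\end{proof}

\section{The spectral sequence}\label{KhR}

\begin{thm}\label{thm:main}
Let $\tau$ be a colored, framed, balanced tangle with annular closure $\cL$. The Khovanov-Rozansky
complex of $\cL_\tau$ is homotopy equivalent to a complex with the following properties.
\begin{enumerate}
\item Each term is a direct sum of spaces $\HOM_{\Foam{n}^\bullet}(\one_\bb,q^d\one_\bb)$.
\item For $m$ sufficiently large, each entry of the differential is the action of an element of
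$\dot{\mathbf U}(\slm[t])$ on the centers of objects.
\item The complex has a finite filtration whose associated graded complex is
$\SH(\widetilde{C}_n(\cL))$.
\end{enumerate}
\end{thm}

\begin{proof}
The Khovanov-Rozansky complex is $\sP_n(C_n(\cL))$, so it is homotopy equivalent to
$\sP_n(\widetilde{C}_n(\cL))$. The latter satisfies (1) by the definition of $\sP_n$, and (2) by
Corollary \ref{cor:current}.

On a summand $\sP_n(q^d\one_\bb)$, define the \emph{$t$-degree} to be the grading of $\wedge^\bb V$,
ignoring $d$. An entry of the differential coming from $q^d\one_\bb\to q^{d'}\one_\bc$ raises the
$t$-degree by $d'-d$, and it vanishes when $d'<d$ by Proposition \ref{prop:key}. Hence the elements of
$t$-degree at least $p$ span a subcomplex, for each $p$. The associated graded differential retains
exactly the entries with $d=d'$, which is the definition of $\SH$.
\end{proof}

In \cite{QR18}, this theorem is stated in the quotient of categorified quantum $\glm$ that corresponds
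to $\Foam{n}^\bullet$. For large $m$, the foamation 2-functor of \cite{QR16} identifies its spaces
$\HOM$ with those used here.

\begin{cor}
There is a spectral sequence with first page $\saKhR(\cL)$ which converges to $\KhR(\cL_\tau)$.
\end{cor}

\begin{proof}
Take the spectral sequence of the finite filtration in Theorem \ref{thm:main}.
\end{proof}

\subsection{The case $n=2$}

Erasing the $2$-labeled edges and facets turns an annular web into a collection of circles, and a foam
into a dotted surface in $\mathcal{A}\times[0,1]$. We use the planar comparison between foams and
Khovanov's theory \cite{Blan,BHPW}, which says the following. The space $\sP_2(\widehat{W})$ has a
homogeneous basis indexed by the labelings of these circles by $1$ or $x$. In such bases, the matrix of
a foam agrees, up to the signs of its entries, with Khovanov's map for the underlying surface. The
signs of the basis vectors can be chosen so that $\sP_2(C_2(\cL))$ is Khovanov's complex, up to grading
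conventions.

\begin{prop}
For $n=2$ and $1$-colored $\cL$, we have $\saKhR(\cL)\cong\saKh(\cL)$, up to grading conventions. The
annular grading corresponds to the $\sltwo$ weight grading.
\end{prop}

\begin{proof}
The annular degree of a basis vector is the number of essential circles labeled $x$, minus the number
labeled $1$. Births, deaths, dots, and saddles in the thickened annulus never lower it, and
$\saKh(\cL)$ is the homology of the associated graded of Khovanov's complex \cite{Rob}. Thus the
annular degree gives a filtration of $\sP_2$ that every annular foam respects. On concentric circles,
it equals both the $t$-degree and the $\sltwo$ weight.

The chain maps and homotopies in $C_2(\cL)\simeq\widetilde{C}_2(\cL)$ are matrices of linear
combinations of annular foams, so $\sP_2$ turns them into a filtered homotopy equivalence. Pass to
associated graded complexes and apply Theorem \ref{thm:main}(3).
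\end{proof}

In particular, $\sltwo$ acts on $\saKh(\cL)$, as first shown in \cite{GLW}.

\end{document}
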